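\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\RR}{\mathcal R}

\title{Exact Gaussian comparison for matrix-valued U-statistics\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Schatten $p$-moments of a matrix-valued U-statistic of order $k$ agree with those of the Gaussian chaos built from the same kernels, up to an explicit remainder. The inequality is two-sided, has constant one in front of the Gaussian term, and does not involve the dimension. For completely degenerate kernels the remainder depends on $k$ and $p$ through powers of $kp$, and the bound is attained up to an absolute factor. We also obtain universality principles for the spectral norm and for the location of the spectrum, in which the order may grow polynomially, and consistency of the wild bootstrap for the spectral norm.
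\end{abstract}

\section{Introduction.}

A degenerate U-statistic with a fixed kernel converges, after normalization, to a Gaussian chaos \cite{RV,DM}. The moment inequalities of Gin\'e, Lata\l a and Zinn \cite{GLZ} and Adamczak \cite{Ad} are non-asymptotic counterparts of this fact. They bound a U-statistic by terms of Gaussian type and by further terms that account for individual observations.

Minsker and Wei \cite{MW} proved inequalities of this kind for the spectral norm of matrix-valued U-statistics of order 2. Bandeira, Lucca, Nizi\'c-Nikolac and van Handel \cite{BLNH} treated matrix chaoses of any order and gave conditions under which the leading term carries no logarithm of the dimension. Both works use decoupling and iterate an inequality for independent sums. Each of these steps loses a constant. Hence this approach cannot identify the norm to first order, and its constants grow quickly with the order.

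For independent sums much more is known. Brailovskaya and van Handel \cite{BvH} showed that the spectrum of a sum of small independent matrices is close to that of the Gaussian matrix with the same mean and covariance; see also Tropp \cite{Tr1,Tr2}. Sharp Gaussian results, such as those of \cite{BBvH,BKNPW}, therefore apply to such sums with no loss in the leading term.

This paper establishes a comparison of the same strength for U-statistics. Let $U$ be a matrix-valued U-statistic of order $k$, and let $G$ be the Gaussian chaos with the same kernels. Our main result, Theorem \ref{thm:main}, states that for every real $p\ge3$,
\[
\Big|\,(\E\tr|U|^p)^{1/p}-(\E\tr|G|^p)^{1/p}\Big|\le\sum_{j=1}^k(Ck^2p)^j\,r_j ,
\]
where $r_j$ measures the joint influence of $j$ observations. For completely degenerate kernels, $k^2$ can be replaced by $k$. The kernels only need a finite $p$-th moment, and the observations need not be identically distributed. Theorems \ref{thm:norm} and \ref{thm:spec} give the corresponding statements for the spectral norm and for the spectrum. We do not evaluate $\|G\|$ by a formula. However, Corollary \ref{cor:boot} shows that its distribution, and hence that of $\|U\|$, can be computed from one sample by the wild bootstrap.

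The proof uses Lindeberg's replacement method, as does the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}. Its main feature is that the replacement error is compared with the convexity gap of the Schatten norm, and not with a variance. The sum of these gaps is controlled by the very moment that we are estimating, so no loss occurs in the leading term. The comparison (Lemma \ref{lem:quad}) rests on Hein\"avaara's theorem \cite{He} that every plane in a Schatten class is isometric to a plane in $L_p$.

Further related work is discussed in Section \ref{sec:compare}.

\section{Notation and background material.}

We write $\HH^d$ for the Hermitian $d\times d$ matrices. For $A\in\HH^d$, $\|A\|$ is the spectral norm, $\spec A$ is the spectrum, and $\|A\|_{S_p}=(\tr|A|^p)^{1/p}$. The trace is not normalized, so
\begin{equation}\label{eq:norms}
\|A\|\le\|A\|_{S_p}\le d^{1/p}\|A\|.
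\end{equation}
For a random matrix $F$ we set
\[
\|F\|_{q,p}=\big(\E\|F\|_{S_p}^q\big)^{1/q},\qquad \|F\|_p=\|F\|_{p,p}.
\]
The letter $C$ denotes absolute constants that may change from line to line, and all $O(\cdot)$ terms have absolute constants. A rectangular matrix $M$ is treated through its Hermitian dilation $\left(\begin{smallmatrix}0&M\\ M^*&0\end{smallmatrix}\right)$, which has the same spectral norm.

Section \ref{sec:back} defines the Gaussian chaos and the parameters $r_j$. The results are stated in Section \ref{sec:main}, compared with earlier inequalities in Section \ref{sec:compare}, and proved in Section \ref{sec:proofs}.

\subsection{Background on U-statistics.}\label{sec:back}

Let $X_1,\dots,X_n$ be independent with laws $P_1,\dots,P_n$, and write $X_S=(X_i)_{i\in S}$ for $S\subseteq[n]$. By Hoeffding's decomposition \cite{Ho}, every generalized U-statistic of order $k$ can be written as
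\begin{equation}\label{eq:U}
U=\sum_{S\subseteq[n],\ |S|\le k}H_S(X_S),
\end{equation}
where each $\HH^d$-valued kernel $H_S$ has mean zero in each of its arguments, and $H_\emptyset=\E U$. We call $U$ \emph{completely degenerate} if $H_S=0$ whenever $0<|S|<k$. We put
\[
\kappa=\begin{cases}k&\text{if $U$ is completely degenerate,}\\ k^2&\text{otherwise.}\end{cases}
\]
Whenever an exponent $p$ is used, we assume that the kernels have finite $p$-th moments.

We may assume that the spaces $L_2(P_i)$ are separable. Let $(\phi_{i,a})_a$ be an orthonormal basis of the real mean-zero functions in $L_2(P_i)$, and expand
\[
H_S(X_S)=\sum_{a=(a_i)_{i\in S}}H_{S,a}\prod_{i\in S}\phi_{i,a_i}(X_i),\qquad H_{S,a}\in\HH^d .
\]
Let $g_{i,a}$ be i.i.d.\ standard Gaussian variables, independent of the sample. For $I\subseteq[n]$ define
\[
G_I=\sum_{S\supseteq I}\sum_aH_{S,a}\prod_{i\in I}\phi_{i,a_i}(X_i)\prod_{i\in S\setminus I}g_{i,a_i},\qquad G=G_\emptyset .
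\]
These series converge in $L_2$, and their laws do not depend on the choice of the bases. We call $G$ the \emph{Gaussian chaos of $U$}. For $k=1$ it is the Gaussian matrix with the mean and covariance of $U$. The matrix $G_I$ collects the terms that involve all observations in $I$; it keeps these observations and makes the others Gaussian.

Let $I_n^j$ be the set of ordered $j$-tuples of distinct elements of $[n]$. The \emph{influence parameters} of $U$ are
\begin{equation}\label{eq:r}
r_j=r_j(U)=\Bigg(\sum_{(i_1,\dots,i_j)\in I_n^j}\big\|G_{\{i_1,\dots,i_j\}}\big\|_p^p\Bigg)^{1/p},\qquad 1\le j\le k .
\end{equation}

\section{Main results.}\label{sec:main}

\subsection{Moment inequalities with the exact Gaussian term.}

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that, for every U-statistic \eqref{eq:U} and every $p\ge3$,
\[
\big|\,\|U\|_p-\|G\|_p\,\big|\le\rho_p,\qquad\text{where}\quad\rho_p:=\sum_{j=1}^k(K\kappa p)^j\,r_j .
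\]
\end{theorem}
\begin{proof}See Section \ref{sec:pf-main}.\end{proof}

The next example shows that the coefficient $kp$ cannot be improved in either parameter. The calculations for all examples are in Section \ref{sec:examples}.

\begin{example}\label{ex:sharp}
Fix $k$ and $L\ge4Kk$. Let $Y_1,\dots,Y_k$ be independent centered binomial variables, each with $N$ trials and success probability $pL^2/N$. Then $U=Y_1\cdots Y_k$ is a completely degenerate U-statistic of the $kN$ trials. If $p$ is large, and $N$ is large given $p$, then
\[
\|U\|_p-\|G\|_p\ge\frac{\rho_p}{52K}\ge\frac{kp\,r_1}{52}.
\]
\end{example}

Given $X_I$, the matrix $G_I$ is a Gaussian chaos of lower order, so any Gaussian estimate gives a bound for $r_j$. Since $r_j$ only enters the remainder, a crude estimate often suffices. The following one is computed directly from the kernels.

\begin{lemma}\label{lem:comp}
With $I=\{i_1,\dots,i_j\}$,
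\[
r_j^p\le\sum_{(i_1,\dots,i_j)\in I_n^j}\E\Bigg(\sum_{S\supseteq I}(p-1)^{|S|-j}\,\E\big[\|H_S(X_S)\|_{S_p}^2\,\big|\,X_I\big]\Bigg)^{p/2}.
\]
\end{lemma}
\begin{proof}See Section \ref{sec:pf-comp}.\end{proof}

\subsection{The spectral norm and the spectrum.}

The norm of a chaos need not be concentrated, so Theorem \ref{thm:main} alone does not determine $\E\|U\|$ to first order. The next result covers all moments of the spectral norm.

\begin{theorem}\label{thm:norm}
Let $q\ge1$, $0<\epsilon\le1$ and $p\ge\max(3,\,q,\,\epsilon^{-1}\log d)$. Then
\[
\big(\E\|U\|^q\big)^{1/q}\le e^{2\epsilon}\big(\E\|G\|^q\big)^{1/q}+\frac{2\rho_p}{\epsilon},
\]
and the same inequality holds with $U$ and $G$ exchanged.
\end{theorem}
\begin{proof}See Section \ref{sec:pf-main}.\end{proof}

The comparison extends to outliers and to gaps inside the spectrum. For a set $\Lambda\subseteq\mathbb R$ let $\Lambda^\delta=\{x:\operatorname{dist}(x,\Lambda)<\delta\}$. Put
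\[
V=\big(\E\|G-\E G\|^2\big)^{1/2},\qquad \Delta(\delta)=k^3\log(2d)\,\frac{\rho_p\,(V+\rho_p)^2}{\delta^3}.
\]

\begin{theorem}\label{thm:spec}
Let $p\ge\max(3,\log d)$. For every nonempty closed set $\Lambda\subseteq\mathbb R$ and every $\delta>0$,
\[
\Pr(\spec U\cap\Lambda\ne\emptyset)\le\Pr(\spec G\cap\Lambda^\delta\ne\emptyset)+C\Delta(\delta),
\]
and the same inequality holds with $U$ and $G$ exchanged.
\end{theorem}
\begin{proof}See Section \ref{sec:pf-spec}.\end{proof}

In particular, the choices $\Lambda=[t,\infty)$ and $\Lambda=\{|x|\ge t\}$ compare the distribution functions of the largest eigenvalue and of the norm.

\begin{example}\label{ex:classical}
Let the $X_i$ be i.i.d., let $k$ be fixed, and let $U=\sum_{|S|=k}H(X_S)$, where $H$ is a symmetric kernel that has mean zero in each argument and satisfies $\|H\|\le M$. The kernel and the dimension may depend on $n$. If
\[
\frac{M^2}{\|\E H^2\|}\,\log^{k+1}(nd)=o(n),
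\]
then $\E\|U\|^2=(1+o(1))\,\E\|G\|^2$.
\end{example}

The second example is the random tensor model of \cite{BVZ}, with an order that may be a power of the ambient dimension.

\begin{example}\label{ex:tensor}
Let $x_{b,s}$, $b\le N$, $s\le m$, be independent with mean zero, variance one and $|x_{b,s}|\le L$, where $N\le m^k$. Let $M$ be the $\binom mk\times N$ matrix with entries $M_{T,b}=\prod_{s\in T}x_{b,s}$, $|T|=k$. Let $M_g$ be the same matrix built from standard Gaussian variables. If
\[
Lk^{5/2}\log m=o(\sqrt m),
\]
then $\E\|M\|^2=(1+o(1))\,\E\|M_g\|^2$. For bounded $L$ this allows $k=m^{1/5-o(1)}$. For fixed $k$ it covers sparse sign vectors $(x_{b,s})_s$ whose expected number of nonzero coordinates is of larger order than $\log^2m$.
\end{example}

\subsection{The wild bootstrap.}

Let $U$ be completely degenerate with $\E U=0$, and let $\xi_1,\dots,\xi_n$ be Rademacher variables independent of the sample $X$. The wild bootstrap statistic (see \cite{DeMi} for the scalar case) is
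\[
U^*=\sum_{|S|=k}\Big(\prod_{i\in S}\xi_i\Big)H_S(X_S).
\]

\begin{corollary}\label{cor:boot}
Let $p\ge\max(3,\log(2d))$. For all $t,\delta>0$,
\[
\E\Big|\Pr\big(\|U^*\|\le t\,\big|\,X\big)-\Pr\big(\|U\|\le t\big)\Big|^2\le C\Big(\Delta(\delta)+\Pr\big(\big|\|G\|-t\big|\le\delta\big)\Big).
\]
Consequently, along any sequence of models with $k^3\log(2d)\rho_p/V\to0$, the L\'evy distance between the conditional law of $\|U^*\|/V$ and the law of $\|U\|/V$ tends to zero in probability.
\end{corollary}
\begin{proof}See Section \ref{sec:pf-boot}.\end{proof}

\section{Comparison with earlier inequalities.}\label{sec:compare}

Consider first the setting of \cite{MW}, that is, a completely degenerate statistic of order 2. Write $H_{ij}=H_{\{i,j\}}(X_i,X_j)$ and
\[
\Gamma=\Bigg(\sum_i\E\Big\|\sum_{j\ne i}\E[H_{ij}^2\mid X_i]\Big\|^{p/2}\Bigg)^{1/p},\qquad D=\Bigg(\sum_{i\ne j}\E\|H_{ij}\|^p\Bigg)^{1/p}.
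\]

\begin{corollary}\label{cor:two}
If $U$ is completely degenerate of order 2 and $p\ge\max(3,\log d)$, then
\[
\big|\,\|U\|_p-\|G\|_p\,\big|\le\rho_p\le C\big(p^{3/2}\,\Gamma+p^2D\big).
\]
\end{corollary}
\begin{proof}
Given $X_i$, the matrix $G_{\{i\}}$ is centered Gaussian, with $\E[G_{\{i\}}^2\mid X_i]=\sum_{j\ne i}\E[H_{ij}^2\mid X_i]$. The non-commutative Khintchine inequality \cite{LPP} states that $\|Y\|_p\le C\sqrt p\,\|(\E Y^2)^{1/2}\|_{S_p}$ for a centered Gaussian Hermitian matrix $Y$. Together with \eqref{eq:norms} it gives $r_1\le C\sqrt p\,\Gamma$. Also $r_2\le eD$ by \eqref{eq:norms}.
\end{proof}

The terms $p^{3/2}\Gamma$ and $p^2D$ correspond to the last two of the five terms in \cite[Theorem 4.1]{MW}. Corollary \ref{cor:two} replaces the other three, together with the constant in front of them, by the single quantity $\|G\|_p$, and it gives a matching lower bound.

For $d=1$, the moments of Gaussian chaoses are known up to constants depending on the order \cite{La}. Inserting these estimates in Theorem \ref{thm:main} gives inequalities of the type in \cite{GLZ,Ad}. The closest scalar results are the global hypercontractive inequalities of Keevash, Lifshitz, Long and Minzer \cite{KLLM} and of Keller, Lifshitz and Marcus \cite{KLM}. They are also proved by replacement and contain $\ell_p$-sums of influences, and partly Gaussian functions like $G_I$ appear in \cite{KLM}. They are one-sided and involve a noise operator, which costs a factor exponential in $k$ in the leading term.

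For $k=1$, the comparison of Schatten moments is due to \cite{BvH}, where the error that is linear in the size of the summands has coefficient $p^2$. Our use of resolvent powers in the proof of Theorem \ref{thm:spec} follows \cite{BBvH,BvH}. A decoupled U-statistic is an independent sum in each group of variables, so \cite{BvH} can be applied to it one group at a time. This does not give our results for $U$, because decoupling changes the norm by a constant factor.

Finally, Cai and Hu \cite{CH} approximate high-dimensional canonical U-statistics by Gaussian chaos and calibrate them with multipliers. Their results concern coordinatewise maxima, not the spectral norm.

\section{Proofs.}\label{sec:proofs}

\subsection{Tools from probability theory and linear algebra.}

\begin{lemma}[Hein\"avaara \cite{He}]\label{lem:He}
Let $F,A$ be Hermitian matrices of the same size and let $p\ge1$. There are a measure $\mu$ and real functions $u,v\in L_p(\mu)$ such that $\|xF+yA\|_{S_p}=\|xu+yv\|_{L_p(\mu)}$ for all $x,y\in\mathbb R$.
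\end{lemma}

The argument for the next lemma is standard; see \cite{EI}.

\begin{lemma}\label{lem:markov}
Let $F=\sum_{|S|\le k}F_S$ be a U-statistic in the form \eqref{eq:U}, and let $D_i=\sum_{S\ni i}F_S$. For all $q,p\ge1$ and $J\subseteq[n]$,
\[
\Big\|\sum_{i\in J}D_i\Big\|_{q,p}\le2k^2\|F\|_{q,p},\qquad\Big\|\sum_{i=1}^nD_i\Big\|_{q,p}\le2\kappa\|F\|_{q,p}.
\]
\end{lemma}
\begin{proof}
The polynomial $P(s)=\sum_Ss^{|S\cap J|}F_S$ has degree at most $k$, and $P'(1)=\sum_{i\in J}D_i$. For $s\in[0,1]$ it is an average of conditional expectations of $F$, so $\|P(s)\|_{q,p}\le\|F\|_{q,p}$. Markov's inequality for polynomials on $[0,1]$, applied after composing with a linear functional, gives the first bound. In the completely degenerate case $\sum_iD_i=k(F-\E F)$, which gives the second.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $A\in\HH^d$, $P\succ0$ and $m\in\{1,2,3\}$. Let $\theta_1,\dots,\theta_m\ge0$ have sum 1, and let $B_i=W_iP^{\theta_i}$, where the $W_i$ are unitary and commute with $P$. Then
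\[
|\tr(B_1A\cdots B_mA)|\le\begin{cases}(\tr P)^{1/2}(\tr PA^2)^{1/2},&m=1,\\ \|A\|^{m-2}\tr PA^2,&m=2,3.\end{cases}
\]
\end{lemma}
\begin{proof}
The case $m=1$ is the Cauchy--Schwarz inequality. For $\theta\in[0,1]$, Young's inequality in an eigenbasis of $P$ gives $\|P^{\theta/2}AP^{(1-\theta)/2}\|_{S_2}^2\le\tr PA^2$. Apply complex interpolation between $S_\infty$ and $S_2$ to the function $z\mapsto P^{z\theta/2}AP^{z(1-\theta)/2}$. For $s,t\ge0$ with $w=s+t\le1/2$ it yields
\[
\|P^sAP^t\|_{S_{1/w}}\le\|A\|^{1-2w}(\tr PA^2)^w .
\]
Now split each $P^{\theta_i}$ equally between the two cyclically adjacent copies of $A$. The resulting weights $w_i=(\theta_i+\theta_{i+1})/2$ are at most $1/2$ and have sum 1. H\"older's inequality completes the proof.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:main}.}

Throughout, $p\ge3$ is fixed and $\rho=\rho_p$. We assume that $\rho>0$, since otherwise $U=G$ is deterministic. For a twice differentiable function $\Psi$ on $\HH^d$, write
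\[
\RR_\Psi(F,A)=\Psi(F+A)-\Psi(F)-\Psi'(F)[A]-\tfrac12\Psi''(F)[A,A].
\]

\subsubsection{A second order expansion of the Schatten norm.}

For $1\le q\le p$ and $c>0$ define
\begin{equation}\label{eq:Phi}
\Phi(F)=(\tr|F|^p+c^p)^{q/p}=\|F\oplus c\|_{S_p}^q,\qquad Q(F,A)=\tfrac12\Phi''(F)[A,A].
\end{equation}
The function $\Phi$ is convex and of class $C^2$, so $Q(F,\cdot)$ is a nonnegative quadratic form.

\begin{lemma}\label{lem:quad}
There is an absolute constant $C_1\ge8$ such that, for all $F,A\in\HH^d$ and $0<\gamma\le1$,
\[
|\RR_\Phi(F,A)|\le C_1\gamma\,Q(F,A)+\frac qp\,\gamma\,c^q\Big(\frac{C_1p\,\|A\|_{S_p}}{\gamma c}\Big)^p .
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:He} to $F\oplus c$ and $A\oplus0$. It gives $\Phi(F+sA)=h(s):=\|u+sv\|^q$, where in this proof $\|\cdot\|$ is the norm of $L_p(\mu)$. Put $Q=h''(0)/2$ and $\RR=h(1)-h(0)-h'(0)-Q$. We have $\|u\|^{q-p}\le c^{q-p}$. By homogeneity it therefore suffices to show that, for $\|u\|=1$ and $w=\|v\|$,
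\begin{equation}\label{eq:normalized}
|\RR|\le C_1\gamma Q+\frac qp\,\gamma\,(C_1pw/\gamma)^p .
\end{equation}
Set
\[
\beta=\int|u|^{p-2}uv\,d\mu,\qquad v_0=v-\beta u,\qquad z=\binom p2\int|u|^{p-2}v_0^2\,d\mu .
\]
H\"older's inequality gives $|\beta|\le w$ and $\int|u|^{p-2}v_0^2\,d\mu=\int|u|^{p-2}v^2\,d\mu-\beta^2\le w^2-\beta^2$. Differentiation gives
\begin{equation}\label{eq:Q}
h'(0)=q\beta,\qquad Q=\binom q2\beta^2+\frac qp\,z\le\frac{qpw^2}2 .
\end{equation}

\emph{Case 1: $x:=8pw/\gamma\ge1$.} Then $1+w\le x(1+1/p)$, so $(1+w)^{q-1}\le ex^{p-1}$. Hence
\[
|\RR|\le qw(1+w)^{q-1}+qw+\frac{qpw^2}2\le(e+2)\,qw\,x^{p-1}\le\frac qp\,\gamma\,x^p .
\]

\emph{Case 2: $w<\gamma/(8p)$.} For real $a,b$ we have
\begin{equation}\label{eq:scalar}
\Big||a+b|^p-|a|^p-p|a|^{p-2}ab-\binom p2|a|^{p-2}b^2\Big|\le\gamma\binom p2|a|^{p-2}b^2+\gamma\Big(\frac{p|b|}\gamma\Big)^p .
\end{equation}
Indeed, by Taylor's formula the left side is at most $\binom p3(|a|+|b|)^{p-3}|b|^3$. This is bounded by the first term on the right if $|b|\le\gamma|a|/p$, and by the second term otherwise.

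Write $u+v=(1+\beta)(u+\tilde v)$ with $\tilde v=v_0/(1+\beta)$. Then $\|\tilde v\|\le3w$ and $\int|u|^{p-2}u\tilde v\,d\mu=0$. By convexity, $y:=\|u+\tilde v\|^p-1\ge0$. Integrate \eqref{eq:scalar} with $a=u$ and $b=\tilde v$, and use $(1+\beta)^{-2}=1+O(\gamma)$. This gives
\begin{equation}\label{eq:yz}
|y-z|\le C\gamma z+\gamma(3pw/\gamma)^p .
\end{equation}
Since $z\le\gamma^2$ and $3pw/\gamma\le1$, we get $y\le C\gamma$. Moreover $p|\beta|\le\gamma/8$. Therefore
\begin{align*}
h(1)-h(0)-h'(0)&=\big[(1+\beta)^q-1-q\beta\big]+(1+\beta)^q\big[(1+y)^{q/p}-1\big]\\
&=\binom q2\beta^2\,(1+O(\gamma))+\frac qp\,y\,(1+O(\gamma)).
\end{align*}
Comparing with \eqref{eq:Q} and using \eqref{eq:yz}, we obtain $|\RR|\le C\gamma Q+C\frac qp\gamma(3pw/\gamma)^p$. This implies \eqref{eq:normalized}.
\end{proof}

\subsubsection{A path from $U$ to $G$.}\label{sec:path}

\emph{Reduction to finite sample spaces.} For each $i$ take an increasing sequence of finite $\sigma$-algebras that generates $L_2(P_i)$, and a basis $(\phi_{i,a})_a$ adapted to it. Conditioning the kernels on these $\sigma$-algebras replaces $U$, $G$ and every $G_I$ by conditional expectations. These converge in $L_p$. By Jensen's inequality, neither $r_j$ nor $V$ increases under the conditioning. It is therefore enough to prove the estimates below when each $X_i$ takes finitely many values, which we assume from now on. Then $U$ is a polynomial that is affine in each of the bounded vectors $\phi_i(X_i)=(\phi_{i,a}(X_i))_a$.

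\emph{Doubling.} Let $X'$ be an independent copy of $X$. For $\eta\in\{0,1\}^n$, define $U^\eta$ by substituting
\[
\frac{\phi_i(X_i)+\phi_i(X_i')}{\sqrt2}\quad\text{for}\quad\phi_i(X_i)\qquad\text{whenever }\eta_i=1 .
\]
We regard $U^\eta$ as a U-statistic of $n+\sum_i\eta_i$ independent variables. It has order $k$, and it is completely degenerate if $U$ is. Since $(g+g')/\sqrt2$ is standard Gaussian, the Gaussian chaos of $U^\eta$ has the law of $G$. In \eqref{eq:r}, each doubled index in a tuple produces two terms, each multiplied by $2^{-p/2}$. Since $p\ge3$, it follows that
\begin{equation}\label{eq:decay}
r_j(U^\eta)\le r_j(U),\qquad r_j\big(U^{(1,\dots,1)}\big)=2^{j(1/p-1/2)}r_j(U)\le2^{-1/6}r_j(U).
\end{equation}
Let $U^{[0]}=U$, and let $U^{[l+1]}$ be obtained from $U^{[l]}$ by doubling all variables. Thus $U^{[l]}$ is the original polynomial, evaluated at normalized sums of $2^l$ copies of each $\phi_i(X_i)$. By the central limit theorem with convergence of moments,
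\begin{equation}\label{eq:clt}
\E\Psi(U^{[l]})\to\E\Psi(G)\quad\text{for every continuous $\Psi$ of polynomial growth.}
\end{equation}

\emph{Interpolation.} We describe the passage from $U^{[0]}$ to $U^{[1]}$. The same construction applies at every level $l$. Let $\eta_1,\dots,\eta_n$ be i.i.d.\ Bernoulli$(t)$ variables independent of $X,X'$, and let $F_t=U^\eta$. It is a U-statistic of the independent variables $Z_i=(\eta_i,X_i,X_i')$. Write
\[
F_t=F^{(i)}+D_i,
\]
where $F^{(i)}$ collects the terms with $i\notin S$. We have $D_i=A_i$ if $\eta_i=0$, and $D_i=\bar A_i:=(A_i+A_i')/\sqrt2$ if $\eta_i=1$. Here $A_i$ and $A_i'$ are the same linear function of $\phi_i(X_i)$ and of $\phi_i(X_i')$, with coefficients that depend on $(Z_j)_{j\ne i}$.

Given $(Z_j)_{j\ne i}$, the matrices $A_i$, $\bar A_i$ and $D_i$ are centered and have the same covariance. So for $\Psi\in C^2$, differentiation of the Bernoulli weights gives
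\begin{equation}\label{eq:deriv}
\frac d{dt}\E\Psi(F_t)=\sum_i\E\big[\Psi(F^{(i)}+\bar A_i)-\Psi(F^{(i)}+A_i)\big]=\sum_i\E\big[\RR_\Psi(F^{(i)},\bar A_i)-\RR_\Psi(F^{(i)},A_i)\big].
\end{equation}

\begin{lemma}\label{lem:infl}
Suppose that Theorem \ref{thm:main} holds with the constant $K$ for order $k-1$. At level $l$, for every $t\in[0,1]$ and each of the choices $Y_i=A_i$, $Y_i=\bar A_i$, $Y_i=D_i$,
\[
\sum_i\|Y_i\|_p^p\le\tau_l^p,\qquad\text{where}\quad\tau_l=2^{-l/6}\,\frac{\sqrt2\,\rho}{K\kappa p}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:decay} it suffices to treat $l=0$. Put $b=K\kappa p$. Condition on $\eta$ and on $X_i=x$. Then $A_i$ is obtained from the U-statistic $\sum_{S\ni i}H_S(x,X_{S\setminus\{i\}})$ by doubling some variables. That U-statistic has order $k-1$, and it is completely degenerate if $U$ is. Its Gaussian chaos is $G_{\{i\}}$ given $X_i=x$. Denote its influence parameters by $r_j^{(i)}(x)$. By \eqref{eq:r},
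\[
\sum_i\E\,r_j^{(i)}(X_i)^p=r_{j+1}^p .
\]
The hypothesis and \eqref{eq:decay} give
\[
\Big(\E\big[\|A_i\|_{S_p}^p\,\big|\,\eta,X_i\big]\Big)^{1/p}\le\Big(\E\big[\|G_{\{i\}}\|_{S_p}^p\,\big|\,X_i\big]\Big)^{1/p}+\sum_{j=1}^{k-1}b^j\,r_j^{(i)}(X_i).
\]
By Minkowski's inequality, $(\sum_i\|A_i\|_p^p)^{1/p}\le\sum_{j=1}^kb^{j-1}r_j=\rho/b$. Finally, both $\|\bar A_i\|_p$ and $\|D_i\|_p$ are at most $\sqrt2\,\|A_i\|_p$.
\end{proof}

\subsubsection{Proofs of Theorems \ref{thm:main} and \ref{thm:norm}.}\label{sec:pf-main}

Set $K=1400\,C_1^2$. With $\Phi$ as in \eqref{eq:Phi}, let $\nu_c(F)=(\E\Phi(F))^{1/q}$.

\begin{proposition}\label{prop:key}
For $1\le q\le p$ and $c\ge\rho/7$,
\[
\big|\log\nu_c(U)-\log\nu_c(G)\big|\le\frac{\rho}{7c}.
\]
\end{proposition}

We prove Proposition \ref{prop:key} and Theorem \ref{thm:main} together, by induction on $k$. For $k=0$ we have $U=G$. Assume Theorem \ref{thm:main} for order $k-1$, so that Lemma \ref{lem:infl} is available.

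\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix a level $l$, and put
\[
f(t)=\E\Phi(F_t),\qquad\gamma=\frac{C_1p\,\tau_l}c=2^{-l/6}\,\frac{\sqrt2\,C_1\rho}{K\kappa c}.
\]
Since $c\ge\rho/7$, we have $C_1\gamma\le1/2$. The quantity
\[
\mathcal Q=\sum_i\E\,Q(F^{(i)},Y_i)
\]
is the same for the three choices of $Y_i$, because they have the same conditional covariance. By Lemmas \ref{lem:quad} and \ref{lem:infl} and the inequality $c^q\le f(t)$, each choice satisfies
\begin{equation}\label{eq:err}
\sum_i\E\big|\RR_\Phi(F^{(i)},Y_i)\big|\le C_1\gamma\,\mathcal Q+q\gamma f(t).
\end{equation}

Next we bound $\mathcal Q$ by $f(t)$ itself. As $D_i$ is conditionally centered, \eqref{eq:err} with $Y_i=D_i$ gives
\[
\sum_i\E\big[\Phi(F_t)-\Phi(F^{(i)})\big]\ge\tfrac12\mathcal Q-qf(t).
\]
By convexity, $\Phi(F_t)-\Phi(F^{(i)})\le\Phi'(F_t)[D_i]$. Also $|\Phi'(F)[A]|\le q\,\Phi(F)^{1-1/q}\|A\|_{S_p}$. H\"older's inequality and Lemma \ref{lem:markov} then give
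\[
\sum_i\E\big[\Phi(F_t)-\Phi(F^{(i)})\big]\le\E\,\Phi'(F_t)\Big[\sum_iD_i\Big]\le qf(t)^{1-1/q}\cdot2\kappa\|F_t\|_{q,p}\le2\kappa qf(t).
\]
Hence $\mathcal Q\le6\kappa qf(t)$.

Now \eqref{eq:deriv} and \eqref{eq:err} yield $|f'(t)|\le14\,C_1\kappa\gamma\,qf(t)$. Integrating over $t\in[0,1]$,
\[
\big|\log\nu_c(U^{[l+1]})-\log\nu_c(U^{[l]})\big|\le14\,C_1\kappa\gamma\le2^{-l/6}\,\frac{20\,C_1^2\rho}{Kc}.
\]
Sum over $l$, using $\sum_{l\ge0}2^{-l/6}\le10$ and \eqref{eq:clt}. The total is at most $200C_1^2\rho/(Kc)=\rho/(7c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $q=p$ and put $\rho'=\rho/7$. Let $x\le y$ be the numbers $\|U\|_p$ and $\|G\|_p$ in increasing order.

If $x<\rho'$, choose $c=\rho'$. The proposition gives $y\le e\,2^{1/p}\rho'\le\rho$.

If $x\ge\rho'$, choose $c=x$. By the arithmetic-geometric mean inequality and the proposition,
\[
\frac12\log\frac yx\le\frac1p\log\frac{x^p+y^p}{2x^p}\le\frac{\rho'}x\le1 .
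\]
Therefore $y/x\le e^{2\rho'/x}\le1+(e^2-1)\rho'/x$, and $y-x\le7\rho'=\rho$. This closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
By \eqref{eq:norms} and $d^{1/p}\le e^\epsilon$, every random matrix $F$ satisfies
\[
(\E\|F\|^q)^{1/q}\le\nu_c(F)\le e^\epsilon(\E\|F\|^q)^{1/q}+c .
\]
Apply Proposition \ref{prop:key} with $c=\rho/\epsilon$, and note that $e^{\epsilon/7}\le\min(e^\epsilon,2)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:spec}.}\label{sec:pf-spec}

Let $h=\delta/4$ and $\ell=\lceil\log(17d)\rceil$, so that $\ell\le Cp$. If $\tau_0>h/\ell$, then $\delta\le C\rho$, and the claim is trivial for a large enough constant. We therefore assume that $\tau_0\le h/\ell$.

\emph{The test function.} Let $\mathcal Z$ be a maximal $h$-separated subset of $\Lambda$, and set
\[
\varphi(x)=\sum_{z\in\mathcal Z}\Big(1+\frac{(x-z)^2}{h^2}\Big)^{-\ell},\qquad T(F)=\tr\varphi(F).
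\]
If $\spec F$ meets $\Lambda$, then $T(F)\ge2^{-\ell}$. If $\spec F$ avoids $\Lambda^\delta$, then
\[
T(F)\le2d\sum_{j\ge4}(1+j^2)^{-\ell}\le d\,17^{1-\ell}\le4^{-\ell}.
\]
Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals 0 on $(-\infty,-\log4]$ and 1 on $[-\log2,\infty)$. Then $\Psi=\chi(\ell^{-1}\log T)$ satisfies
\[
\mathbf 1\{\spec F\cap\Lambda\ne\emptyset\}\le\Psi(F)\le\mathbf 1\{\spec F\cap\Lambda^\delta\ne\emptyset\}.
\]
It suffices to prove that $|\E\Psi(U)-\E\Psi(G)|\le C\Delta(\delta)$. This inequality is preserved by the limit in the reduction to finite sample spaces.

\emph{Derivatives.} Define the quadratic form
\[
\omega(F,A)=\frac{\tr\big(\varphi(F)A^2\big)}{T(F)}\le\|A\|^2 .
\]
Let $R_z=h(F-z-ih)^{-1}$, so that $\|R_z\|\le1$ and $\varphi(F)=\sum_zR_z^\ell R_z^{*\ell}$. In the next lines, primes denote derivatives in a fixed direction $A$. Since $R_z'=-h^{-1}R_zAR_z$, the $m$-th derivative of $\tr R_z^\ell R_z^{*\ell}$, for $m\le3$, is $h^{-m}$ times a signed sum of at most $C\ell^m$ traces. Each trace has the form in Lemma \ref{lem:trace}, with $P=|R_z|^{2\ell+m}\preceq|R_z|^{2\ell}$. Summing over $z$,
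\[
\frac{|T'|}T\le\frac{2\ell}h\sqrt\omega,\qquad\frac{|T''|}T\le\frac{C\ell^2}{h^2}\,\omega,\qquad\frac{|T'''|}T\le\frac{C\ell^3}{h^3}\,\|A\|\,\omega .
\]
By the chain rule, $|\Psi'''|\le C\ell^2h^{-3}\|A\|\,\omega$.

The derivative of $\tr(\varphi(F)A^2)$ consists of traces of the form in Lemma \ref{lem:trace} with $m=3$ and $\theta_3=0$. Its absolute value is therefore at most $2\ell h^{-1}\|A\|\tr(\varphi(F)A^2)$. Thus $|\omega'|\le4\ell h^{-1}\|A\|\,\omega$. If $\|A\|\le\tau\le h/\ell$, it follows that
\[
e^{-4}\,\omega(F,A)\le\omega(F+sA,A)\le e^4\,\omega(F,A),\qquad0\le s\le1 .
\]
If $\|A\|>\tau$, we use $\omega\le\|A\|^2$ instead. For all $F,A$ and $0<\tau\le h/\ell$ we obtain
\begin{align}
|\RR_\Psi(F,A)|&\le C\ell^2h^{-3}\big(\tau\,\omega(F,A)+\tau^{3-p}\|A\|^p\big),\label{eq:R2}\\
\omega(F,A)&\le e^4\,\omega(F+A,A)+\tau^{2-p}\|A\|^p.\label{eq:om}
\end{align}

\emph{Summation.} Fix a level $l$ and take $\tau=\tau_l$. The sum $\sum_i\E\,\omega(F^{(i)},Y_i)$ is the same for the three choices of $Y_i$. Take $Y_i=D_i$, and note that $\varphi(F_t)/T(F_t)$ is positive with trace one. By \eqref{eq:om} and Lemma \ref{lem:infl},
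\[
\sum_i\E\,\omega(F^{(i)},Y_i)\le e^4\,\E\Big\|\sum_iD_i^2\Big\|+\tau_l^2 .
\]
Let $\xi_i$ be independent Rademacher variables. Jensen's inequality and Lemma \ref{lem:markov} give
\[
\E\Big\|\sum_iD_i^2\Big\|\le\E\Big\|\sum_i\xi_iD_i\Big\|^2\le16k^4\,\|F_t-H_\emptyset\|_{2,p}^2 .
\]
Given $\eta$, apply Proposition \ref{prop:key} to $F_t-H_\emptyset$ with $q=2$ and $c=\rho$, which is allowed by \eqref{eq:decay}. Since $d^{1/p}\le e$, it gives $\|F_t-H_\emptyset\|_{2,p}\le C(V+\rho)$. Now \eqref{eq:deriv}, \eqref{eq:R2} and Lemma \ref{lem:infl} yield
\[
\big|\E\Psi(U^{[l+1]})-\E\Psi(U^{[l]})\big|\le C\ell^2\delta^{-3}\,\tau_l\,k^4(V+\rho)^2 .
\]
Sum over $l$ and use \eqref{eq:clt}. Since $\ell^2k^4\sum_l\tau_l\le Ck^3\log(2d)\,\rho$, the result follows. \qed

\subsubsection{Proof of Lemma \ref{lem:comp}.}\label{sec:pf-comp}

It suffices to show that every Gaussian chaos satisfies
\begin{equation}\label{eq:bonami}
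\|G\|_p^2\le\sum_S(p-1)^{|S|}\,\E\|H_S(X_S)\|_{S_p}^2 ,
\end{equation}
and to apply this to $G_I$ given $X_I$.

For a Rademacher variable $\xi$ and $p\ge2$, the inequality of Ball, Carlen and Lieb \cite{BCL} states that $\|A+\xi B\|_p^2\le\|A\|_{S_p}^2+(p-1)\|B\|_{S_p}^2$. By passing to block-diagonal matrices it extends to random $A,B$ independent of $\xi$. Induction on the number of variables gives
\[
\Big\|\sum_JB_J\prod_{j\in J}\xi_j\Big\|_p^2\le\sum_J(p-1)^{|J|}\|B_J\|_{S_p}^2 .
\]
Choose deterministic points $x_{i,1},x_{i,2},\dots$ whose empirical measures converge to $P_i$. Apply the last bound to the polynomial obtained from $G$ by substituting $m^{-1/2}\sum_{s\le m}\xi_{i,s}\phi_{i,a}(x_{i,s})$ for $g_{i,a}$. Its coefficients are $m^{-|S|/2}H_S((x_{i,s_i})_{i\in S})$. As $m\to\infty$, the central limit theorem gives \eqref{eq:bonami}. \qed

\subsubsection{Proof of Corollary \ref{cor:boot}.}\label{sec:pf-boot}

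Let $U^{**}$ be defined like $U^*$, from the same sample and independent signs $\xi_i'$. For each $i$, the functions $\xi_i\phi_{i,a}(X_i)$ and $\xi_i'\phi_{i,a}(X_i)$ of the variable $(X_i,\xi_i,\xi_i')$ together form an orthonormal system. Hence $U^*$ has the same Gaussian chaos and the same parameters $r_j$ as $U$. The Gaussian chaos of $U^*\oplus U^{**}$ is $G\oplus G'$, where $G'$ is an \emph{independent} copy of $G$, and its influence parameters are $2^{1/p}r_j$.

Write
\[
\pi(t)=\Pr(\|U^*\|\le t\mid X),\qquad a=\Pr(\|G\|\le t),\qquad b(t)=\Pr\big(\big|\|G\|-t\big|\le\delta\big).
\]
Note that $\E\,\pi(t)^2=\Pr(\|U^*\oplus U^{**}\|\le t)$. Apply Theorem \ref{thm:spec} to $U$, $U^*$ and $U^*\oplus U^{**}$, with the sets $\{|x|\ge t\}$ and $\{|x|\ge t+\delta\}$. It shows that each of the numbers
\[
\big|\Pr(\|U\|\le t)-a\big|,\qquad\big|\E\,\pi(t)-a\big|,\qquad\big|\E\,\pi(t)^2-a^2\big|
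\]
is at most $C(\Delta(\delta)+b(t))$. Expanding the square gives the first claim.

For the second claim, choose $\delta$ so that $\delta/V\to0$ and $\Delta(\delta)\to0$. Since $\int b(t)\,dt\le2\delta$, for each fixed $L$ we have
\[
\E\int_0^L\big|\pi(Vs)-\Pr(\|U\|\le Vs)\big|^2\,ds\le C\big(L\Delta(\delta)+\delta/V\big)\to0 .
\]
The laws of $\|U\|/V$ are tight by Theorem \ref{thm:norm}. Both functions in the integrand are distribution functions on $[0,\infty)$, so their L\'evy distance tends to zero in probability. \qed

\subsection{Calculations related to Examples \ref{ex:sharp}--\ref{ex:tensor}.}\label{sec:examples}

\emph{Example \ref{ex:sharp}.} Let first $N\to\infty$, so that each $Y_i$ becomes a centered Poisson variable with variance $\lambda=pL^2$. Then let $p\to\infty$ with $k$ and $L$ fixed. The chaos $G$ is a product of $k$ independent $N(0,\lambda)$ variables. Each has $L_p$ norm $s=(1+o(1))\,pL/\sqrt e$, so $\|G\|_p=s^k$. Moreover $r_j^p=\frac{k!}{(k-j)!}\lambda^js^{(k-j)p}$, so $r_j=(1+o(1))\,s^{k-j}$. Since $L\ge4Kk$,
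\[
\rho_p=(1+o(1))\,s^k\sum_{j=1}^k\big(\sqrt e\,Kk/L\big)^j\le4K\,\frac kL\,s^k .
\]
For fixed $0<x\le1$, Stirling's formula gives $\Pr(Y_i\ge\lambda x)=\exp(-\lambda\psi(x)+o(p))$, where
\[
\psi(x)=(1+x)\log(1+x)-x\le x^2/2-x^3/12 .
\]
With $x=1/L$ this yields $\|Y_i\|_p\ge s\exp(1/(12L)-o(1))$. Hence $\|U\|_p-\|G\|_p\ge ks^k/(13L)$ for large $p$, which proves the claim.

\emph{Example \ref{ex:classical}.} Fix $\epsilon\in(0,1]$ and take $p=\epsilon^{-1}\log(nd)$. For large $n$ we have $3\le p\le n$. Lemma \ref{lem:comp} gives $r_j\le e^kM(pn)^{(k-j)/2}$. Therefore
\[
\rho_p\le C_k\,M\,p^{(k+1)/2}\,n^{(k-1)/2},
\]
where $C_k$ depends only on $k$. On the other hand, $\E\|G\|^2\ge\|\E G^2\|=\binom nk\|\E H^2\|$. So $\rho_p=o(V)$ under the stated condition. Apply Theorem \ref{thm:norm} with $q=2$, and let $\epsilon\to0$.

\emph{Example \ref{ex:tensor}.} Let $U$ be the dilation of $M$. Then $\kappa=k$, $d\le2m^k$, and $G$ is the dilation of $M_g$. Fix $\epsilon\in(0,1]$ and take $p=2\epsilon^{-1}k\log m$.

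The matrix $G_I$ vanishes unless the $j$ variables in $I$ belong to one column, and there are at most $Nm^j$ ordered tuples of this kind. For such $I$, $G_I$ is the dilation of a matrix with one nonzero column. The length of that column is at most $L^je_{k-j}(g_1^2,\dots,g_m^2)^{1/2}$, where $e_u$ is the $u$-th elementary symmetric polynomial. Maclaurin's inequality gives $e_u\le\binom mu(\|g\|_2^2/m)^u$, and $\E\|g\|_2^s\le(m+s)^{s/2}$ for $s\ge0$. Also $\binom m{k-j}\le(2k/m)^j\binom mk$ for $k\le m/2$. Hence
\[
r_j\le C\,e^{k^2p/(2m)}\,\big(L\sqrt{2k/m}\big)^j\binom mk^{1/2}.
\]
The assumption gives $k^2p/m\to0$ and $kpL\sqrt{k/m}\to0$, so $\rho_p=o\big(\binom mk^{1/2}\big)$. A single column shows that $\E\|M_g\|^2\ge\binom mk$. Apply Theorem \ref{thm:norm} with $q=2$, and let $\epsilon\to0$.

\begin{thebibliography}{99}\small

\bibitem{Ad} R. Adamczak. Moment inequalities for U-statistics. \emph{Ann. Probab.} 34 (2006).

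\bibitem{BCL} K. Ball, E. Carlen and E. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.} 115 (1994).

\bibitem{BBvH} A. Bandeira, M. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023).

\bibitem{BKNPW} A. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.

\bibitem{BLNH} A. Bandeira, K. Lucca, P. Nizi\'c-Nikolac and R. van Handel. Matrix chaos inequalities and chaos of combinatorial type. \emph{Proc. 57th ACM STOC} (2025), 795--805.

\bibitem{BvH} T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34 (2024).

\bibitem{BVZ} J. Bryson, R. Vershynin and H. Zhao. Marchenko--Pastur law with relaxed independence conditions. \emph{Random Matrices Theory Appl.} 10 (2021).

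\bibitem{CH} L. Cai and Q. Hu. Approximation theorems for high-dimensional canonical U-statistics: Gaussian chaos and phase transition. arXiv:2609.20529.

\bibitem{DeMi} H. Dehling and T. Mikosch. Random quadratic forms and the bootstrap for U-statistics. \emph{J. Multivariate Anal.} 51 (1994).

\bibitem{DM} E. Dynkin and A. Mandelbaum. Symmetric statistics, Poisson point processes, and multiple Wiener integrals. \emph{Ann. Statist.} 11 (1983).

\bibitem{EI} A. Eskenazis and P. Ivanisvili. Polynomial inequalities on the Hamming cube. \emph{Probab. Theory Related Fields} 178 (2020).

\bibitem{GLZ} E. Gin\'e, R. Lata\l a and J. Zinn. Exponential and moment inequalities for U-statistics. In \emph{High Dimensional Probability II}, Birkh\"auser, 2000.

\bibitem{He} O. Hein\"avaara. Tracial joint spectral measures. \emph{Invent. Math.} 239 (2025).

\bibitem{Ho} W. Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948).

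\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer. Hypercontractivity for global functions and sharp thresholds. \emph{J. Amer. Math. Soc.} 37 (2024).

\bibitem{KLM} N. Keller, N. Lifshitz and O. Marcus. Sharp hypercontractivity for global functions. arXiv:2307.01356.

\bibitem{La} R. Lata\l a. Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.} 34 (2006).

\bibitem{LPP} F. Lust-Piquard and G. Pisier. Non commutative Khintchine and Paley inequalities. \emph{Ark. Mat.} 29 (1991).

\bibitem{MW} S. Minsker and X. Wei. Moment inequalities for matrix-valued U-statistics of order 2. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171 (2010).

\bibitem{RV} H. Rubin and R. Vitale. Asymptotic distribution of symmetric statistics. \emph{Ann. Statist.} 8 (1980).

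\bibitem{Tr1} J. Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365.

\bibitem{Tr2} J. Tropp. Universality laws for random matrices via exchangeable counterparts. arXiv:2603.05803.

\end{thebibliography}

\end{document}
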